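\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\uk}{\underline{k}}

\begin{document}
\title{\textbf{Motivating a Privately Informed Agent with Good News}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal discloses information over time to keep an agent working. The agent may quit at any moment and privately knows his cost of effort. We prove a \emph{good-news principle} for stationary environments: every information policy induces the same joint distribution of the state and all types' quitting times as a policy with only two messages. The first announces a deadline for each type. The second, which may never come, convinces everyone still working to stay for good. The principle holds for any prior, any cost distribution and any objective of the principal. It reduces dynamic persuasion to a deterministic control problem and one concavification, and it implies that intertemporal commitment is unnecessary. With linear payoffs, a patient principal gains nothing from dynamic disclosure or from screening, whereas an impatient one gains from dynamic disclosure outside a narrow class of cases. With two states and any smooth log-concave cost density, we derive the optimal policy explicitly. Whenever it is dynamic, it releases good news gradually up to a deadline, and a menu of policies does strictly better.
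\end{abstract}

\noindent\textbf{Keywords:} Dynamic information design, private information, good news, Gittins index

\section{Introduction}

A principal who rewards effort with information must judge how long the agent is willing to wait for it. The theory of dynamic information design usually assumes that she knows the answer. This paper asks how she should time her disclosures when she does not.

Take the research laboratory of \citet{Liu}. The head of the laboratory (she) knows how valuable a project is, and a postdoc (he) decides how long to pursue it. Liu shows that an impatient head should postpone the verdict to the last date that the postdoc will accept, or should reveal poor projects one by one, starting with the worst. Both policies are tuned to the postdoc's opportunity cost. In practice that cost depends on offers and ambitions that only he knows. If it is slightly higher than she believes, he leaves at the outset, and if it is lower, she could have kept him longer. The same difficulty arises when one sequence of announcements addresses a whole workforce.

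What should be disclosed in this situation, and when? Does the principal need to commit to future disclosures? Would she gain by asking the agent about his cost?

We answer these questions in Liu's stationary model, extended to a privately known type and to general payoffs (Section \ref{sec:model}). With a known agent, one may restrict attention to a single recommendation to quit. Here every type solves his own stopping problem against the same stream of news, and information meant for one type is used by all the others. The principal appears to need a full tree of contingent disclosures.

Our main result is that she does not (Section \ref{sec:gen}). Every policy is equivalent to a \emph{good-news cascade} (Proposition \ref{prop:main}). At date zero the principal announces a schedule, which gives each type a deadline. She then speaks at most once more, and that message persuades every type who is still working never to quit. In the meantime silence is bad news, and types leave on schedule, from the highest cost downward. The equivalence is exact: it preserves the joint distribution of the state and the quitting times of all types. Brownian signals, periodic reviews and sequences of bad news therefore achieve nothing that good news cannot.

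Two consequences follow (Proposition \ref{prop:opt}). First, the problem separates into a deterministic choice of schedule and a static persuasion problem over schedules. Second, an optimal cascade is dynamically consistent. The principal learns about the agent's type as he stays, but she never wishes to revise her plan.

We then ask when timing matters, assuming that the agent's payoff is linear in the state (Section \ref{sec:lin}). If the principal is at least as patient as the agent, one static signal does as well as any menu of dynamic policies. If she is less patient and costs have a continuous positive density, static disclosure can be optimal only if it is fully revealing and the prior has finite support.

Finally, we solve the case of two states (Section \ref{sec:bin}). One inequality characterizes everything that information can achieve. For any smooth log-concave cost density, the optimum is either immediate full disclosure or \emph{gradual good news}: the principal reveals the good state at a rate given by an explicit differential equation, and the truth is out by a finite deadline (Proposition \ref{prop:ggn}). In the second case a menu of policies is strictly better than any single policy (Proposition \ref{prop:menu}). Table \ref{tab} collects the results.

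\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Patient principal} & \textbf{Impatient principal}\\ \hline
\textbf{General} (Section \ref{sec:gen}) & \multicolumn{2}{c|}{Good-news cascade; no intertemporal commitment needed}\\ \hline
\textbf{Linear} (Section \ref{sec:lin}) & Static; menus do not help & Dynamic, or full disclosure\\ \hline
\textbf{Binary} (Section \ref{sec:bin}) & Static; menus do not help & \begin{tabular}{c}Gradual good news (menus help),\\ or full disclosure\end{tabular}\\ \hline
\end{tabular}
\caption{Optimal information policies with a privately informed agent.}\label{tab}
\end{table}

On the technical side, we describe a policy by the path of the highest type who is still working. The key step rearranges the tree of such paths into bundles, each consisting of truncations of one path, so that the marginal type breaks even within every bundle. The explicit solution rests on a weighted inequality of Hardy type.

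\subsection{Related Literature}

The closest paper is \citet{Liu}, whose stationary model with bounded rewards is the case of a single type. Like \citet{ES} and \citet{Smolin}, it extends the persuasion framework of \citet{KG} to an agent with known preferences who decides when to stop.

For such an agent the general theory is well developed. \citet{KS} reduce attention capture to policies with one deterministic path of continuation beliefs. They also show that intertemporal commitment is unnecessary, by spreading interim beliefs so as to remove the agent's continuation surplus. \citet{KSZ} treat general payoffs by duality. Both papers pool all histories at which the agent continues. That step is unavailable here, because those histories differ in which types continue. Our dynamic consistency result builds on the zero-surplus idea of \citet{KS}, applied to a marginal type who changes over time. \citet{SSS} study public disclosure to two privately known types, who differ in their priors, in a model of engagement with two states.

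Static persuasion of a privately informed receiver is studied by \citet{KMZL} and \citet{GS}, who show that with two actions the sender gains nothing from eliciting the type. \citet{CS} show that this can fail with more actions. Proposition \ref{prop:patient} is a direct application of the argument of \citet{KMZL}, and Proposition \ref{prop:menu} shows that impatience overturns its conclusion. In \citet{Au}, sequential disclosure to a privately informed receiver arises from a lack of commitment. In our model the types who remain are the easiest to motivate, and commitment has no value, as under the positive selection of \citet{Tirole}. \citet{Heumann} finds that a process of rising lower bounds is optimal in a screening problem with transfers.

The path of the marginal type is the running minimum of the index of \citet{Gittins}. The fact that this type breaks even is classical; see \citet{Weber}, \citet{EK} and \citet{BE}. Conclusive good news is the learning technology assumed by \citet{KRC}. Proposition \ref{prop:main} shows that news of this general form reproduces the quitting behavior generated by any learning technology. The method behind our Hardy inequality goes back to \citet{Beesack}.

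\medskip
Section \ref{sec:model} presents the model. Section \ref{sec:gen} establishes the good-news principle, Section \ref{sec:lin} compares static and dynamic disclosure, and Section \ref{sec:bin} solves the binary case. Section \ref{sec:concl} concludes. All proofs are in Appendix \ref{app}.

\section{Model}\label{sec:model}

Time is continuous. A state $\theta$ is drawn from a prior $F$ on a compact metric space $\Theta$. The agent privately knows his type $c\in[0,1]$, which is drawn independently from a distribution $G$. Atoms are allowed. He works until he quits, and quitting is final. If he quits at $\tau\in[0,\infty]$, his payoff is
\[
\int_0^\tau e^{-t}u(\theta,c)\,dt=(1-e^{-\tau})\,u(\theta,c).
\]
The function $u$ is continuous and strictly decreasing in $c$, with $u(\theta,0)\ge0\ge u(\theta,1)$. He does not observe this payoff while working. The principal receives $w(\theta,c,\tau)\ge0$, where $w$ is continuous on $\Theta\times[0,1]\times[0,\infty]$ and nondecreasing in $\tau$.\footnote{Because $w$ is arbitrary, exponential discounting is a normalization. If a time-consistent agent weights date $t$ by any positive integrable function, a change of clock brings his payoff to the form above.}

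The leading example is the \emph{linear case}:
\[
\Theta\subseteq[0,1],\qquad u(\theta,c)=\theta-c,\qquad w(\theta,c,\tau)=1-e^{-\rho\tau},\quad\rho>0 .
\]
It arises from the model of \citet{Liu} as follows. A task with reward $q$ is completed at rate $\lambda$, the flow cost is $c$, the principal receives a fixed bonus at completion, and the discount rates are $r$ for the agent and $r_p$ for the principal. Put $\theta=\lambda q$ and measure time so that $r+\lambda=1$. Then $\rho=(r_p+\lambda)/(r+\lambda)$. We call the principal \emph{impatient} if $\rho>1$ and \emph{patient} otherwise.

\begin{Def}[Information policy]
An \emph{information policy} is a probability space that carries the state $\theta\sim F$ and a complete, right-continuous filtration $(\F_t)_{t\ge0}$, which represents what has been disclosed by each date. It is \emph{static} if $\F_t=\F_0$ for all $t$.
\end{Def}

The principal commits to one policy for all types. Type $c$ chooses an optimal stopping time. As usual he breaks ties in her favor, so he uses the largest one, denoted $\tau_c$. The principal maximizes $\E\int w(\theta,c,\tau_c)\,G(dc)$.

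\section{General Case}\label{sec:gen}

This section characterizes all behavior that information can induce. We first summarize behavior by a random measure, then define good-news cascades, and then show that they suffice.

\subsection{The Marginal Type}

Types quit in order of cost, so the quitting times of all types can be recorded in one object.

\begin{Lem}\label{lem:nu}
Under any information policy, each type has a largest optimal stopping time $\tau_c$. There is a random probability measure $\nu$ on $[0,1]$ such that, for every $c$, $e^{-\tau_c}=\nu[0,c)$ almost surely.
\end{Lem}

Call the highest type who is still working the \emph{marginal type}. The measure $\nu$ gives the discounted amount of time during which each type is marginal. The \emph{outcome} of a policy is the joint distribution of $(\theta,\nu)$. It determines the payoff of every type and of the principal, whatever $G$ and $w$ are.

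\subsection{Good-News Cascades}

A \emph{schedule} is a probability measure $N$ on $[0,1]$. It assigns to type $c$ the deadline
\[
t_c=-\log N[0,c).
\]
For a \emph{score} $C\in[0,1]$, let $N\vee C$ be the image of $N$ under $s\mapsto\max\{s,C\}$. Thus $(N\vee C)[0,c)=N[0,c)\,\one(C<c)$. Under this measure, types above the score quit at their deadlines and the others never quit.

A random triple $(\theta,N,C)$ is \emph{calibrated} if, for every continuous function $\varphi$,
\begin{equation}\label{eq:cal}
\E\left[\int\varphi(s)\,u(\theta,s)\,(N\vee C)(ds)\,\middle|\,N\right]=0 .
\end{equation}
In words, given the schedule, each type breaks even over the time during which he is marginal. By separability, \eqref{eq:cal} then holds for almost every $N$ simultaneously for all bounded measurable $\varphi$.

\begin{Def}[Good-news cascade]\label{def:cascade}
Let $(\theta,N,C)$ be calibrated, with $\theta\sim F$, and let $\zeta$ be an independent uniform variable on $(0,1)$. The associated \emph{good-news cascade} announces $N$ at date zero, announces $C$ at the date $T$ given by
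\[
e^{T}=\frac{1-\zeta}{N[0,C]}+\frac{\zeta}{N[0,C)},
\]
and discloses nothing else. If $N[0,C)=0$, then $T=\infty$.
\end{Def}

Higher scores are announced earlier. Unless $N$ has an atom at $C$, the announcement comes at $t_C$, just as type $C$ is about to leave.

\begin{Lem}\label{lem:obey}
Under a good-news cascade, $\tau_c=t_c$ if $C<c$, and $\tau_c=\infty$ otherwise. That is, $\nu=N\vee C$. In particular, every type who is still working after date $T$ never quits.
\end{Lem}

\begin{Prop}[Good-news principle]\label{prop:main}
Every information policy has the same outcome as some good-news cascade. Hence the feasible outcomes are exactly the distributions of $(\theta,N\vee C)$, where $(\theta,N,C)$ is calibrated and $\theta\sim F$.
\end{Prop}

To see why, consider a stretch of time during which one type is marginal. He breaks even over this stretch. He loses on the histories where it ends with his departure, since he leaves only when he is pessimistic. All his gains therefore come from the histories where he never leaves. Match each of these histories at random with a losing history, in proportion to the size of the loss, and announce at the start which losing history is in play. The agent now knows when he will leave if he leaves at all, but he still breaks even. The difficulty is that each losing history branches again for the lower types. The proof works backward from the lowest type, so that a single announcement serves all of them.

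As an illustration, take the linear case with $\Theta=\{0,1\}$, and consider the policy of revealing the state at date $t$. Some type $\hat c$ is just willing to wait. The equivalent cascade has $N=(1-e^{-t})\delta_{\hat c}+e^{-t}\delta_0$, with $C=\hat c$ in state $1$ and $C=0$ in state $0$. It leaks the good state early, at a date $T$ with $e^T$ uniform on $[1,e^t]$. Type $\hat c$ is then indifferent at every moment of silence, and no type changes his behavior.

\subsection{Optimal Information Policy}

If the schedule is fixed, the agent's belief follows one deterministic path until the good news arrives. Choosing the schedule and the scores is then a deterministic control problem, and the only other decision is how to split the prior at date zero.

To address commitment, let $\pi_t$ be the distribution of $\theta$ given $\F_t$, and let $[0,\bar c_t]$ be the set of types with $\tau_c\ge t$. Let $V_t(\pi,\bar c)$ be the maximum of
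\[
\E\int_{[0,\bar c]}w(\theta,c,t+\tau_c)\,G(dc)
\]
over all policies for the prior $\pi$. This is what the principal could get by starting afresh at date $t$ with full commitment. A policy is \emph{dynamically consistent} if, for every $t$, almost surely
\begin{equation}\label{eq:dc}
\E\left[\int_{[0,\bar c_t]}w(\theta,c,\tau_c)\,G(dc)\,\middle|\,\F_t\right]\ge V_t(\pi_t,\bar c_t).
\end{equation}

\begin{Prop}\label{prop:opt}
In the general case,
\begin{enumerate}
\item Some good-news cascade is optimal among all information policies. If $\Theta$ is finite, it needs at most $|\Theta|$ schedules.
\item Every optimal good-news cascade is dynamically consistent.
\end{enumerate}
\end{Prop}

Under a cascade, an agent who works until date $t$ would have done so even if he expected to learn nothing afterwards. Past effort therefore never rests on a promise that is still outstanding. If the principal could improve on her plan at date $t$, she could have announced the improvement at date zero without losing any earlier effort. Delayed full disclosure lacks this property: when the date of disclosure approaches, she would like to postpone it again.

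\section{Linear Case}\label{sec:lin}

We now ask when the principal gains from dynamic disclosure. We also allow her to screen. A \emph{menu} is a family of information policies, together with a measurable assignment of policies to types such that no type prefers another policy in the family. The agent remains free to quit when he likes. Let $V^S\le V^D\le V^M$ denote the principal's values from static policies, from all policies, and from menus.

\subsection{Static Disclosure}

\begin{Prop}\label{prop:patient}
In the linear case, $V^M\le\max\{1,\rho\}\,V^S$. In particular, if $\rho\le1$, then $V^S=V^D=V^M$.
\end{Prop}

The agent's value as a function of his cost is convex, and its slope is minus his discounted effort. Any such function can be generated by a static signal. The static signal delivers the same discounted effort in an all-or-nothing form, which a patient principal weakly prefers. Subsection \ref{sec:uniform} shows that the factor $\rho$ cannot be improved.

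\subsection{Delayed Disclosure}

Suppose that the principal releases one binary signal, at the date with discount factor $y\in(0,1)$. With probability $\varepsilon$ the posterior mean is $z$, and otherwise it is $a<z$. Types $c\le a$ never quit. A type $c\in(a,z)$ who waits for the signal obtains $\varepsilon(z-a)-(c-a)(1-(1-\varepsilon)y)$. He waits if this is nonnegative, and then quits after the low signal. The principal's payoff is therefore at least
\begin{equation}\label{eq:delay}
G(a)+\big(G(\hat c)-G(a)\big)\big(1-(1-\varepsilon)y^\rho\big),\qquad\hat c=a+\frac{\varepsilon(z-a)}{1-(1-\varepsilon)y}.
\end{equation}
For an impatient principal, this simple device improves on almost every static policy.

\begin{Prop}\label{prop:impatient}
Suppose that $\rho>1$ and that $G$ has a continuous positive density on $[0,1]$. If a static policy is optimal among all information policies, then it reveals the state and $F$ has finite support.
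\end{Prop}

For example, with uniformly distributed costs every static policy yields $\E[\theta]$, so static persuasion is worthless. Dynamic persuasion is strictly valuable to an impatient principal whenever the state is uncertain, as Proposition \ref{prop:impatient} shows.

\section{Binary Case}\label{sec:bin}

Consider the linear case with $\Theta=\{0,1\}$ and $\P(\theta=1)=\mu\in(0,1)$. Throughout this section, $\rho>1$ and $G$ has a continuous positive density $g$ on $[0,1]$.

It is convenient to work with odds. The prior odds are $x_0=\mu/(1-\mu)$, and type $c$ is relabeled $k=c/(1-c)$. The distribution of $k$ is $\Gamma(k)=G(k/(1+k))$, with density $\gamma$. For a probability measure $\nu$ on $k\in[0,\infty)$, let $Y(k)=\nu[0,k)$. Let $x(k)$ be the mean of $\nu$ conditional on $[0,k)$, with $x(k)=0$ if $Y(k)=0$, and let $\bar x(\nu)$ be the overall mean. Define
\[
\Phi(\nu)=\int_0^\infty\big(1+x(k)\big)\,Y(k)^\rho\,\gamma(k)\,dk .
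\]

\subsection{Feasible Outcomes}

\begin{Lem}\label{lem:bin}
Under any policy, $\nu$ is carried by $k<\infty$ in state $0$. A distribution $\Pi$ over probability measures on $[0,\infty)$ is the distribution of $\nu$ in state $0$ under some policy if and only if
\[
\E_\Pi[\bar x(\nu)]\le x_0 .
\]
In that case $\Pi$ determines the joint distribution of $(\theta,\tau_c)$ for every $c<1$, and the principal's payoff is $1-(1-\mu)\E_\Pi[\Phi(\nu)]$. Moreover, $\Pi$ is induced by a cascade whose second message proves that $\theta=1$.
\end{Lem}

The principal may thus choose any quitting behavior in the bad state, subject to one budget constraint. The term $x(k)$ in $\Phi$ accounts for the good projects that type $k$ abandons as a result.\footnote{If the principal's bonus is $\beta$ times larger in state $1$ than in state $0$, then $1+x$ becomes $1+\beta x$. Multiplying all odds by $\beta$ restores the problem in the text, with a rescaled distribution of types.}

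\subsection{Static Disclosure}

\begin{Prop}\label{prop:full}
A static policy is optimal among all information policies if and only if
\[
G(c)\le\frac{c}{c+\rho(1-c)}\quad\text{for all }c\in[0,1].
\]
In that case full disclosure is optimal.
\end{Prop}

With a known cost above $\mu$, any degree of impatience makes delay valuable \citep[Proposition 1]{Liu}. With a private cost, delay drives away the highest types. It does not pay when those types are sufficiently common.

\subsection{Gradual Good News}

Say that $g$ is \emph{regular} if it is continuously differentiable on $[0,1]$ and either log-concave or nonincreasing. Uniform, truncated exponential and truncated normal densities are regular.

Suppose that $g$ is regular and $\rho>g(1)$. Let $\uk\in[0,\infty)$ maximize $\Gamma(k)(k+\rho)/k$, extended continuously to $k=0$. Let $\xi$ solve
\begin{equation}\label{eq:ode}
\xi'(k)=-\frac{k-\xi}{\rho-1}\cdot\frac{2\gamma(k)+\gamma'(k)\big(k+\rho+(\rho-1)\xi\big)}{\gamma(k)\big(2k+\rho+(\rho-2)\xi\big)},\qquad\xi(\uk)=0 .
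\end{equation}
We show in the appendix that $\uk$ is unique, that $\xi$ increases strictly from $0$ to $\infty$ on $[\uk,\infty)$, and that $\xi(k)<k$ for $k>\uk$. The value $\xi(k)$ is the belief, in odds, at which type $k$ is allowed to leave.

\begin{Def}[Gradual good news]
$\operatorname{GGN}$ denotes the following policy. Let $x_t$ and $k_t$ solve
\[
\dot x_t=-(k_t-x_t),\qquad k_t=\xi^{-1}(x_t),
\]
starting from the prior odds $x_0$, and let $\bar t$ be the first date at which $x_t=0$. In state $1$, the principal reveals the state with hazard rate $(k_t-x_t)/x_t$ on $[0,\bar t)$. In state $0$, she remains silent.
\end{Def}

The deadline $\bar t$ is finite, and $x_t$ is the agent's belief in the absence of news. Let $\kappa=\xi^{-1}(x_0)$. Types above $\kappa$ quit at once. If no news arrives, a type $k\in(\uk,\kappa]$ quits when $k_t$ reaches $k$, and the types in $(0,\uk]$ quit together at $\bar t$, when silence has revealed the bad state.

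\subsection{Optimal Information Policy}

\begin{Prop}\label{prop:ggn}
Suppose that $g$ is regular.
\begin{enumerate}
\item If $\rho\le g(1)$, then immediate full disclosure is optimal among all information policies.
\item If $\rho>g(1)$, then $\operatorname{GGN}$ is optimal among all information policies, and
\[
V^D=\Gamma(\kappa)-\frac{1-\mu}{\rho}\,\gamma(\kappa)\,(\kappa-x_0)\big(\kappa+\rho+(\rho-1)x_0\big).
\]
Every optimal policy gives each type $c<1$ the same joint distribution of $(\theta,\tau_c)$ as $\operatorname{GGN}$.
\end{enumerate}
\end{Prop}

The prior affects only where $\operatorname{GGN}$ starts on the curve $\xi$. No information is released at date zero, and the quitting times in the bad state are deterministic. An impatient principal dislikes risk over quitting times, and good news lets her spread departures across types without adding any such risk in the bad state. Since a positive mass of types quit at distinct dates, no policy with a single disclosure date is optimal.

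\subsection{Uniform Costs}\label{sec:uniform}

If $G$ is uniform, then $\uk=0$ and \eqref{eq:ode} can be integrated. Write $v=(k-\xi)/(1+\xi)$. The equation becomes $\xi'=2v/[(1+v)(2v+\rho)]$, and its solution satisfies $1+\xi=(e^v/(1+v))^{2/\rho}$. Let $v_0>0$ solve $(1+v_0)e^{-v_0}=(1-\mu)^{\rho/2}$. Then
\[
\bar t=\frac2\rho\log(1+v_0),\qquad V^D=\mu+(1-\mu)\,\frac{\rho-1}{\rho}\left(\frac{v_0}{1+v_0}\right)^2 ,
\]
and the agent expects good news to arrive at rate $v_t=e^{\rho(\bar t-t)/2}-1$. For $\mu=1/2$ and $\rho=2$, the principal obtains about $0.598$, compared with $V^S=0.5$. As $\mu\to0$, we have $v_0^2/\mu\to\rho$, and so $V^D/V^S\to\rho$.

\subsection{Screening}

\begin{Prop}\label{prop:menu}
If $g$ is regular and $\rho>g(1)$, then $V^S<V^D<V^M$.
\end{Prop}

Under $\operatorname{GGN}$, a type who quits at an interior date abandons good and bad projects at the same moment. The principal would rather have him learn of some surely bad projects a little earlier, and keep him on the doubtful ones a little longer. In a single policy she cannot do so, because the bad news would also send all lower types home. In a menu she can offer it to that type alone. Thus the equivalence between experiments and screening mechanisms in \citet{KMZL} extends to the dynamic problem for a patient principal, and fails for an impatient one.

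\section{Conclusion}\label{sec:concl}

When the agent's cost is private, the principal can confine herself to one announcement of deadlines and one piece of good news. This form of disclosure reproduces every feasible outcome, and its optimal version needs no intertemporal commitment. With two states and regular costs, the optimal policy is described by a single differential equation.

The principle also has an implication for inference. In a stationary setting, data on quitting times and project quality cannot reject the hypothesis that agents learn through good-news cascades, even if the data cover every level of cost.

Our results have limits. The environment is stationary and types are one-dimensional. With more than two states we reduce the problem but do not solve it explicitly, and we show that menus help without deriving the best menu. Private information about patience is a natural next step, since types would then no longer quit in a fixed order.

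\appendix
\numberwithin{equation}{section}
\setcounter{Lem}{0}
\renewcommand{\theLem}{A.\arabic{Lem}}
\renewcommand{\theHLem}{A.\arabic{Lem}}
\section{Proofs of Results in the Main Text}\label{app}

Spaces of measures carry the weak topology, and $|N|$ denotes the total mass of $N$. We write $f_c(\tau)=\E[(1-e^{-\tau})u(\theta,c)]$.

\subsection{Proofs for Section \ref{sec:gen}}

\begin{proof}[Proof of Lemma \ref{lem:nu}]
We have $f_c(\tau\vee\sigma)+f_c(\tau\wedge\sigma)=f_c(\tau)+f_c(\sigma)$. So if $\tau$ and $\sigma$ are within $\varepsilon$ and $\varepsilon'$ of the supremum, then $\tau\vee\sigma$ is within $\varepsilon+\varepsilon'$. Take stopping times $\sigma_n$ within $2^{-n}$ of the supremum. By dominated convergence, $\limsup_n\sigma_n$ is optimal. Optimal stopping times are closed under maxima and increasing limits. Hence one of them minimizes $\E[e^{-\tau}]$, and it is almost surely the largest.

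For $c'<c$,
\[
f_{c'}(\tau_c\vee\tau_{c'})-f_{c'}(\tau_{c'})=\E\int_{\tau_c\wedge\tau_{c'}}^{\tau_c}e^{-t}u(\theta,c')\,dt\ge f_c(\tau_c)-f_c(\tau_c\wedge\tau_{c'})\ge0 ,
\]
so $\tau_c\le\tau_{c'}$. As rational $q\uparrow c$, the times $\tau_q$ decrease to a stopping time that is at least $\tau_c$. It is optimal for $c$ by continuity of $u$, so it equals $\tau_c$. Also $\tau_0=\infty$. Thus $c\mapsto e^{-\tau_c}$ has a nondecreasing, left-continuous version that vanishes at $0$. This version defines $\nu$ on $[0,1)$, and the remaining mass is placed at $1$.
\end{proof}

For a good-news cascade, define
\[
M_t=\min\{c:N[0,c]\ge e^{-t}\},\qquad X_t=\max\{M_t,C\},\qquad Z(\sigma)=\int_\sigma^\infty e^{-s}u(\theta,X_s)\,ds .
\]
The image of the measure $e^{-s}ds$ is $N$ under $M$, and $N\vee C$ under $X$. Let $\hat\tau_c=t_c$ if $C<c$, and $\hat\tau_c=\infty$ otherwise. Then $X_s\ge c$ for $s<\hat\tau_c$, and $X_s<c$ for $s>\hat\tau_c$. By the definition of $T$,
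\begin{equation}\label{eq:T}
C\ge c\ \Longrightarrow\ T\le t_c,\qquad C<c\ \Longrightarrow\ T\ge t_c .
\end{equation}
So the agent knows by date $t_c$ whether $C<c$, and $\hat\tau_c$ is a stopping time.

\begin{Lem}\label{lem:Z}
In a good-news cascade,
\begin{enumerate}
\item[(a)] $\E[Z(0)\mid N]=0$, and $\E[Z(\hat\tau_c)\mid N]=0$ for every $c$;
\item[(b)] $\E[Z(t)\one(T>t)\mid N]=0$ for every $t$;
\item[(c)] $\E[Z(\sigma)]\ge0$ for every stopping time $\sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
We condition on $N$ throughout. Part (a) is \eqref{eq:cal} with $\varphi=1$ and with $\varphi=\one_{[0,c)}$. Let $b(c)=-\E[u(\theta,c)\one(C<c)]$. Since $u$ is decreasing, $0=\E[Z(\hat\tau_c)]\ge-N[0,c)\,b(c)$. Hence $b(c)\ge0$ whenever $N[0,c)>0$. Taking $\varphi=\one_B$ in \eqref{eq:cal} gives, for every Borel set $B$,
\begin{equation}\label{eq:B}
\E\big[u(\theta,C)\,N[0,C]\,\one(C\in B)\big]=\int_Bb(s)\,N(ds).
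\end{equation}
Applying this to subsets of $\{c:N[0,c)>0\}$, we get
\begin{equation}\label{eq:good}
\E[u(\theta,C)\mid N,C,\zeta]\ge0\quad\text{on }\{T<\infty\}.
\end{equation}

For (b), put $c=M_t$, $y=e^{-t}$, $y_-=N[0,c)$ and $y_+=N[0,c]$, so that $y_-\le y\le y_+$. If $C<c$, then $N[0,C]<y$ and $T>t$. If $C>c$, then $N[0,C)\ge y$ and $T\le t$. Let $q$ be the probability that $T>t$ when $C=c$, and let $a=\E[u(\theta,c)\one(C=c)]$. The image of $e^{-s}ds$ on $[t,\infty)$ under $M$ is the restriction of $N$ to $[0,c)$ plus an atom $y-y_-$ at $c$. Therefore
\[
\E[Z(t)\one(T>t)]=\E[Z(\hat\tau_c)]-b(c)(y-y_-)+a\,q\,y .
\]
The first term is zero by (a). If $y_-=y_+$, then $y=y_-$ and $q=0$. Otherwise the definition of $T$ gives $qy=(y-y_-)y_+/(y_+-y_-)$, also when $y_-=0$. Equation \eqref{eq:B} with $B=\{c\}$ reads $ay_+=b(c)(y_+-y_-)$. In both cases the sum is zero.

For (c), let $A$ be an event determined by the messages sent up to date $t$. On $\{T>t\}$ it coincides with an event determined by $N$. On $\{T\le t\}$ it is determined by $(N,C,\zeta)$, and there $Z(t)=e^{-t}u(\theta,C)$, because $M_s\le C$ for $s\ge T$. By (b) and \eqref{eq:good}, $\E[Z(t)\one_A]\ge0$. Apply this to the events $\{\sigma_n=t\}$, where $\sigma_n=(\lfloor2^n\sigma\rfloor+1)/2^n$. Summing over $t$ gives $\E[Z(\sigma_n)]\ge0$, and we let $n\to\infty$.
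\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:obey}]
For every stopping time $\sigma$, Lemma \ref{lem:Z}(a) gives
\[
f_c(\sigma)=\E\int_0^\sigma e^{-s}\big[u(\theta,c)-u(\theta,X_s)\big]ds-\E[Z(\sigma)].
\]
The integrand is nonnegative before $\hat\tau_c$ and strictly negative after it. By Lemma \ref{lem:Z}, $\E[Z(\sigma)]\ge0=\E[Z(\hat\tau_c)]$. So $\hat\tau_c$ is optimal, and any stopping time that exceeds it with positive probability is strictly worse. The last claim follows from \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix a policy, with its measure $\nu$. By Lemma \ref{lem:obey}, it suffices to find a calibrated triple such that $(\theta,N\vee C)$ is distributed as $(\theta,\nu)$.

\medskip\noindent\textbf{Step 1: Discretization.}
Fix $n$ and let $c_j=1-j/n$. Put $\sigma_0=0$ and $\sigma_j=\tau_{c_j}$ for $1\le j\le n$, so that $\sigma_n=\infty$. Let $y_j=e^{-\sigma_j}$, $\Delta_j=y_{j-1}-y_j$ and $\HH_j=\F_{\sigma_{j-1}}$. Then
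\[
\E[\Delta_ju(\theta,c_j)\mid\HH_j]\ge0\ge\E[\Delta_ju(\theta,c_{j-1})\mid\HH_j].
\]
The first inequality holds because type $c_j$ could quit at $\sigma_{j-1}$ on any event in $\HH_j$. The second holds for $j\ge2$ because type $c_{j-1}$ could stay until $\sigma_j$ on any such event, and for $j=1$ because $u(\theta,1)\le0$. Under a regular conditional distribution of $(\theta,\Delta_j)$, the map $s\mapsto\E[\Delta_ju(\theta,s)\mid\HH_j]$ is continuous. Its smallest zero $s_j$ in $[c_j,c_{j-1}]$ is $\HH_j$-measurable and satisfies
\begin{equation}\label{eq:even}
\E[\Delta_ju(\theta,s_j)\mid\HH_j]=0 .
\end{equation}
Note that $s_1\ge\dots\ge s_n$. Let $\nu_j=\sum_{i\ge j}\Delta_i\delta_{s_i}$, which has mass $y_{j-1}$. The measure $\nu_1$ is obtained from $\nu$ by moving mass a distance of at most $1/n$.

\medskip\noindent\textbf{Step 2: Backward matching.}
Enlarge the probability space by $n$ independent uniform variables. For $j=n,\dots,1$, we construct a random finite measure $N_j$ on $[0,s_j]$ and a random $C_j\in[0,s_j]$ such that $N_j\vee C_j=\nu_j$ and, for all continuous $\varphi$,
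\begin{equation}\label{eq:ind}
\E\left[\int\varphi(s)u(\theta,s)\,\nu_j(ds)\,\middle|\,\HH_j,N_j\right]=0 .
\end{equation}
For $j=n$, take $N_n=\nu_n$ and $C_n=0$. This $N_n$ is $\HH_n$-measurable because $y_n=0$, so \eqref{eq:ind} follows from \eqref{eq:even}.

Suppose that $(N_{j+1},C_{j+1})$ has been constructed. Then $|N_{j+1}|=y_j$. Let $A=\{y_j=0\}$ be the event that type $c_j$ never quits. Using a regular conditional distribution, define a kernel on the space of measures by
\[
K(B)=-\E\big[\Delta_ju(\theta,s_j)\,\one(N_{j+1}\in B)\,\one_{A^c}\mid\HH_j\big].
\]
We claim that $K$ is nonnegative. The measure $\nu_{j+1}$ is carried by $[0,s_j]$ and $u$ is decreasing. So \eqref{eq:ind} for $j+1$, with $\varphi=1$, gives
\[
y_j\,\E[u(\theta,s_j)\mid\HH_{j+1},N_{j+1}]\le0 .
\]
Since $\Delta_j$ and $A$ are $\HH_{j+1}$-measurable, the claim follows. By \eqref{eq:even}, the total mass of $K$ is
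\begin{equation}\label{eq:mass}
|K|=\E[\Delta_ju(\theta,s_j)\one_A\mid\HH_j].
\end{equation}
Use a fresh uniform variable to draw a measure $\tilde N$ from $K/|K|$, and set $\tilde N=0$ if $|K|=0$. Given $\HH_j$, this draw is independent of all variables introduced so far. Like $N_{j+1}$, it is carried by $[0,s_j]$ and has mass at most $y_{j-1}$. Define
\[
(L,C_j)=\begin{cases}(N_{j+1},C_{j+1})&\text{on }A^c,\\(\tilde N,s_j)&\text{on }A,\end{cases}\qquad N_j=L+(y_{j-1}-|L|)\,\delta_{s_j}.
\]
On $A^c$ we have $N_j\vee C_j=\nu_{j+1}+\Delta_j\delta_{s_j}=\nu_j$. On $A$ we have $N_j\vee C_j=y_{j-1}\delta_{s_j}=\nu_j$.

To verify \eqref{eq:ind}, note that $N_j$ is a function of $L$ and of $\HH_j$-measurable variables. So it suffices to condition on $(\HH_j,L)$. Let $\psi$ be bounded and measurable. Since $\nu_{j+1}=0$ on $A$, the induction hypothesis gives
\[
\E\left[\psi(L)\int\varphi\,u(\theta,\cdot)\,d\nu_{j+1}\,\middle|\,\HH_j\right]=\E\left[\psi(N_{j+1})\int\varphi\,u(\theta,\cdot)\,d\nu_{j+1}\,\middle|\,\HH_j\right]=0 .
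\]
Splitting over $A^c$ and $A$, and using \eqref{eq:mass},
\[
\E[\psi(L)\Delta_ju(\theta,s_j)\mid\HH_j]=-\int\psi\,dK+|K|\,\E[\psi(\tilde N)\mid\HH_j]=0 .
\]
Multiply the last display by $\varphi(s_j)$ and add it to the previous one. This proves \eqref{eq:ind}. In particular, $(\theta,N_1,C_1)$ is calibrated and $N_1\vee C_1=\nu_1$.

\medskip\noindent\textbf{Step 3: Passing to the limit.}
The space $\Theta\times\Delta([0,1])\times[0,1]$ is compact. So the distributions of $(\theta,N_1,C_1)$ converge along a subsequence as $n\to\infty$. The map $(N,C)\mapsto N\vee C$ is continuous, and calibration is equivalent to
\[
\E\left[\psi(N)\int\varphi\,u(\theta,\cdot)\,d(N\vee C)\right]=0\quad\text{for all continuous }\psi,\varphi .
\]
Hence the limit is calibrated. Since $\nu_1\to\nu$, the pair $(\theta,N\vee C)$ has the distribution of $(\theta,\nu)$ in the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
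\emph{Part 1.} By Step 3 above, the distributions of calibrated triples, with arbitrary marginal on $\Theta$, form a compact convex set. Every prior $\pi$ occurs as a marginal: take $C=0$ and $N=\delta_s$, where $\E_\pi[u(\theta,s)]=0$. The map $\nu\mapsto\nu[0,c)$ is lower semicontinuous, and $w$ is bounded, continuous and nondecreasing in $\tau$. By Fatou's lemma, the principal's payoff is upper semicontinuous on this set. So an optimal cascade exists, and by Proposition \ref{prop:main} it is optimal among all policies.

Let $\Theta$ be finite, and let $V^0(\pi)$ be the maximal payoff over calibrated triples with prior $\pi$ and nonrandom $N$. These triples form a closed subset, so the maximum is attained and $V^0$ is upper semicontinuous. Conditioning on $N$ shows that the optimal payoff is at most the concave envelope of $V^0$ at $F$. By Carath\'eodory's theorem, applied in a supporting hyperplane, the envelope is attained by splitting $F$ into at most $|\Theta|$ beliefs. The corresponding mixture of triples is calibrated.

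\emph{Part 2.} Fix a cascade and a date $t$. Consider any other policy that has the same filtration before $t$ and discloses at least $\F_t$ at $t$. Let $\tau_c'$ be its quitting times. We first show that
\begin{equation}\label{eq:keep}
\tau_c'\ge\tau_c\wedge t\quad\text{almost surely.}
\end{equation}
Let $\sigma^*=t$ on $\{t<t_c,\ t<T\}$, and $\sigma^*=\tau_c$ elsewhere. Then $\sigma^*\le\tau_c$ and $\sigma^*\wedge t=\tau_c\wedge t$. By \eqref{eq:T}, $\sigma^*$ takes values in $[0,t]\cup\{\infty\}$, so it is a stopping time for both policies. Moreover $\E[Z(\sigma^*)]=0$. This follows from Lemma \ref{lem:Z}(a) for schedules with $t_c\le t$, and from Lemma \ref{lem:Z}(b) for schedules with $t_c>t$.

Let $A=\{\tau_c'<\sigma^*\wedge t\}$. Let $\tilde\sigma$ equal $\tau_c'$ on $A$ and $\sigma^*$ elsewhere. This is a stopping time for the cascade. Under the new policy, type $c$ may postpone quitting from $\tau_c'$ to $\sigma^*$ on $A$. Since $X_s\ge c$ for $s<\sigma^*$, his gain from doing so is
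\[
\E\int_{\tilde\sigma}^{\sigma^*}e^{-s}u(\theta,c)\,ds\ge\E[Z(\tilde\sigma)]-\E[Z(\sigma^*)]\ge0 ,
\]
by Lemma \ref{lem:Z}(c). As $\tau_c'$ is the largest optimal stopping time, $\P(A)=0$. This proves \eqref{eq:keep}.

Now let the cascade be optimal, and suppose that \eqref{eq:dc} fails on an event $B\in\F_t$ of positive probability. Since $w\ge0$, the objective that defines $V_t(\pi,\bar c)$ is jointly upper semicontinuous in $\bar c$ and the distribution of the triple. An upper semicontinuous function on a compact subset of a product of metric spaces admits a Borel selection of maximizers along its sections \citep[Proposition 7.33]{BS}. So we can choose a cascade that attains $V_t(\pi,\bar c)$, measurably in $(\pi,\bar c)$.

Consider the policy that switches at date $t$, on the event $B$, to the chosen cascade for $(\pi_t,\bar c_t)$. By \eqref{eq:keep}, the types above $\bar c_t$ work at least as long as before, and the types in $[0,\bar c_t]$ reach date $t$. From then on they use the largest optimal stopping time of the continuation policy. They yield the same payoff as before on $B^c$, and $V_t(\pi_t,\bar c_t)$ on $B$. The new policy is strictly better, a contradiction.
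\end{proof}

\subsection{Proofs for Section \ref{sec:lin}}

\begin{proof}[Proof of Proposition \ref{prop:patient}]
Fix a menu. For real $c$, let $U(c)$ be the supremum of $\E[(1-e^{-\tau})(\theta-c)]$ over its policies and their stopping times. Then $U$ is convex, and $(\E[\theta]-c)^+\le U(c)\le\E[(\theta-c)^+]$. Every such function equals $\E[(m-c)^+]$, where $m$ is the posterior mean under some static signal \citep{GK,KMZL}. Under that signal, type $c$ works forever if $m\ge c$ and quits at once otherwise. So he yields the principal $\P(m\ge c)=-U'(c-)$. Under the menu, $-\E[1-e^{-\tau_c}]$ is a subgradient of $U$ at $c$. Hence
\[
\E[1-e^{-\rho\tau_c}]\le\max\{1,\rho\}\,\E[1-e^{-\tau_c}]\le\max\{1,\rho\}\,\P(m\ge c).
\]
Integrating over $c$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:impatient}]
Let $g$ be the density of $G$. A posterior with mean $m$, followed by silence, yields $G(m)$. Suppose that the posterior is nondegenerate, and let $z>m$ be the mean of $\theta$ conditional on $\theta>m$. For small $\varepsilon$, there is a signal that induces the mean $z$ with probability $\varepsilon$, and the mean $a=m-\varepsilon(z-m)/(1-\varepsilon)$ otherwise. With $y=1/2$, the payoff \eqref{eq:delay} is
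\[
G(m)+\varepsilon\,g(m)(z-m)\left(\frac{1-y^\rho}{1-y}-1\right)+o(\varepsilon),
\]
which exceeds $G(m)$ for small $\varepsilon$. After each nondegenerate posterior, use $\varepsilon=1/n$ for the least $n$ that gives an improvement. This is a measurable choice. So an optimal static policy must reveal the state.

Suppose next that the support of $F$ has an accumulation point $\theta^*$. Choose two support points at a distance $h>0$ from each other, both tending to $\theta^*$. Take equal small masses of $F$ from neighborhoods of radius $o(h)$ around them, with means $a<z$. At date zero, reveal the state unless it belongs to one of these two masses. Conditional on the remaining event, full disclosure yields $G(a)+\frac12g(\theta^*)h+o(h)$. Instead, disclose with a delay which of the two masses contains the state. By \eqref{eq:delay} with $\varepsilon=y=1/2$, this yields at least
\[
G(a)+\tfrac23\big(1-2^{-\rho-1}\big)g(\theta^*)h+o(h),
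\]
which is larger for small $h$ because $\rho>1$.
\end{proof}

\subsection{Proofs for Section \ref{sec:bin}}

\begin{proof}[Proof of Lemma \ref{lem:bin}]
By Proposition \ref{prop:main}, we may consider a cascade. Taking $\varphi=\one_{\{1\}}$ in \eqref{eq:cal} shows that $\nu$ has no mass at $c=1$ in state $0$. For $c<1$, take $\varphi(s)=\one(s<c)/(1-s)$ and use $\theta-s=\theta(1-s)-(1-\theta)s$. In odds, this gives
\begin{equation}\label{eq:odds}
\E[\theta\,Y(k)\mid N]=\E[(1-\theta)\,x(k)Y(k)\mid N].
\end{equation}
Letting $k\to\infty$ yields $(1-\mu)\E_\Pi[\bar x]\le\mu$. Given $N$, the variable $Y(k)$ takes only the values $0$ and $N[0,k)$. So for every bounded measurable $h$ with $h(0)=0$, the ratio $h(Y(k))/Y(k)$ is a function of $N$ on $\{Y(k)>0\}$. Multiplying \eqref{eq:odds} by it,
\[
\E[\theta\,h(Y(k))]=(1-\mu)\,\E_\Pi[x(k)\,h(Y(k))].
\]
Thus $\Pi$ determines the joint distribution of $\theta$ and $Y(k)=e^{-\tau_c}$. Taking $h(y)=y^\rho$ gives the formula for the payoff.

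Conversely, let $\E_\Pi[\bar x]\le x_0$. For a measure $N$, let $x_N(k)$ be its mean conditional on $[0,k)$. This function is nondecreasing and left-continuous, and it rises from $0$ to $\bar x(N)$. In state $0$, draw $N$ from $\Pi$ and set $C=0$. In state $1$, assign probabilities by
\[
\P(\theta=1,\ N\in B,\ C<k)=(1-\mu)\int_Bx_N(k)\,\Pi(dN).
\]
The total is at most $\mu$. Give the remaining probability of state $1$ the schedule concentrated at $c=1$, with score $c=1$. Then \eqref{eq:odds} holds for all $k$. Since the intervals $[0,c)$ determine a measure on $[0,1)$, and $u(1,1)=0$, the triple is calibrated. In state $0$ we have $\nu=N$ and $T=\infty$, so any second message proves that $\theta=1$.
\end{proof}

For a measure $\nu$ on $[0,\infty)$, let
\[
R(k)=\int_0^kY(s)\,ds=\int(k-s)^+\,\nu(ds)=Y(k)\big(k-x(k)\big).
\]

\begin{Lem}\label{lem:hardy}
Let $\xi$ and $J$ be Lipschitz on $[0,\kappa]$, with $J(0)=0$. Put $d=k-\xi$ and $P=\gamma\,(k+\rho+(\rho-1)\xi)$. Suppose that $J>0$, $d>0$ and $k/d$ is bounded on $(0,\kappa]$. Suppose also that, for almost every $k$,
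\begin{equation}\label{eq:J}
J'=\gamma\,(1+\xi)-\rho J\xi'/d ,
\end{equation}
and either $\rho J=Pd$, or $\xi=0$ and $\rho J\le Pd$. Then, for every $\nu$,
\[
\int_0^\kappa(1+x)Y^\rho\gamma\,dk\ge J(\kappa)\left(\frac{R(\kappa)}{d(\kappa)}\right)^\rho .
\]
Equality holds if and only if $x(k)=\xi(k)$ for almost every $k\le\kappa$ with $Y(k)>0$.
\end{Lem}

\begin{proof}
Let $H=J/d^\rho$. By \eqref{eq:J}, $H'd^\rho=\gamma(1+\xi)-\rho J/d$. For fixed $k$, define
\[
\ell(z)=H'z^\rho+\rho Hz^{\rho-1}-\gamma\,(1+k-z),\qquad z>0 .
\]
Substitution gives $\ell(d)=0$ and $d\,\ell'(d)=P-\rho J/d$. The function
\[
z^{1-\rho}\ell'(z)=\rho H'+\rho(\rho-1)H/z+\gamma z^{1-\rho}
\]
is strictly decreasing. If $\rho J=Pd$, then $d$ is therefore the unique maximizer of $\ell$. If $\xi=0$ and $\rho J\le Pd$, then $d=k$ and $\ell$ is strictly increasing on $(0,k]$. In both cases $\ell<0$ on $(0,k]\setminus\{d\}$.

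The function $HR^\rho$ is locally Lipschitz on $(0,\kappa]$. It tends to $0$ at $0$, because it is at most $J\,(k/d)^\rho$. It vanishes where $Y=0$. Where $Y>0$, we have $R/Y=k-x\in(0,k]$, and almost everywhere
\[
(HR^\rho)'=H'R^\rho+\rho HR^{\rho-1}Y=Y^\rho\big[\ell(k-x)+\gamma\,(1+x)\big].
\]
Integrating proves both claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:full}]
By Proposition \ref{prop:impatient}, the only static candidate is full disclosure, which yields $\mu$.

Suppose that the inequality fails at some $c$, necessarily in $(0,1)$. At a small prior $\varepsilon$, reveal the state with delay, choosing $y=(1-\varepsilon/c)/(1-\varepsilon)$. By \eqref{eq:delay} with $a=0$ and $z=1$, the payoff is at least
\[
G(c)\big(1-(1-\varepsilon)^{1-\rho}(1-\varepsilon/c)^\rho\big)=\varepsilon\,G(c)\,\frac{c+\rho(1-c)}{c}+o(\varepsilon)>\varepsilon .
\]
Splitting $\mu$ into the beliefs $\varepsilon$ and $1$ then yields more than $\mu$.

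Suppose that the inequality holds. Under any policy, the principal's payoff from type $c$ is nonincreasing in $c$. So it suffices to bound her payoff by $\mu$ when the inequality is an equality, that is, when $\Gamma(k)=k/(k+\rho)$. In that case $\xi=0$ and $J=\Gamma$ satisfy \eqref{eq:J} and $\rho J=Pd$. By Lemma \ref{lem:hardy}, $\Phi(\nu)\ge\Gamma(\kappa)(R(\kappa)/\kappa)^\rho$ for every $\kappa$. The right side tends to $1$ as $\kappa\to\infty$. By Lemma \ref{lem:bin}, the payoff is at most $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ggn}]
Define
\[
Q(k,x)=\Gamma(k)+\gamma(k)\big(k+\rho+(\rho-1)x\big),\qquad\Lambda(k)=\Gamma(k)(k+\rho)/k .
\]
Both tend to $1$ as $k\to\infty$, since $\gamma(k)=g(c)(1-c)^2$.

\medskip\noindent\textbf{Step 1: Signs.}
Direct computation gives $Q_k=2\gamma+\gamma'\,(k+\rho+(\rho-1)x)=-\gamma\,(1-c)(1+x)\,B(c,x)$, where
\[
B(c,x)=2(\rho-1)-\frac{g'(c)}{g(c)}\left(\frac1{1+x}+(\rho-1)(1-c)\right).
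\]
Let $B_0(c)=\min\{B(c,0),2(\rho-1)\}$, so that $B(c,x)\ge B_0(c)$ for all $x\ge0$. By regularity, $(g'/g)^+$ is nonincreasing. Hence $B_0$ is nondecreasing, and it is strictly increasing where it is below $2(\rho-1)$. So there is $k^*\in[0,\infty]$ such that $Q_k(k,0)>0$ for $k<k^*$, and $Q_k(k,x)<0$ for all $k>k^*$ and $x\ge0$.

Let $D(k)=k^2\Lambda'(k)=\gamma k(k+\rho)-\rho\Gamma$. Then $D(0)=0$, $D'(k)=kQ_k(k,0)$ and $D(\infty)=g(1)-\rho$. So $D$ rises on $(0,k^*)$ and falls strictly afterwards.

If $\rho\le g(1)$, then $D\ge0$, so $\Lambda\le1$. This is the condition in Proposition \ref{prop:full}, and Part 1 follows. From now on let $\rho>g(1)$. Then there is a finite $\uk\ge k^*$ with $D(\uk)=0$, $D>0$ on $(0,\uk)$ and $D<0$ on $(\uk,\infty)$. It is the unique maximizer of $\Lambda$.

\medskip\noindent\textbf{Step 2: The curve $\xi$.}
With $d=k-\xi$ and $P$ as in Lemma \ref{lem:hardy}, equation \eqref{eq:ode} reads
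\begin{equation}\label{eq:ode2}
\xi'=\frac{-d\,Q_k(k,\xi)}{(\rho-1)(\gamma d+P)}=\frac{d\,(1-c)(1+\xi)\,B(c,\xi)}{(\rho-1)\big(2d+\rho(1+\xi)\big)} .
\end{equation}
The right side is continuous, and locally Lipschitz in $\xi$, near the region $0\le\xi\le k$. For $k>\uk$ it is positive when $0\le\xi<k$, and it is zero when $\xi=k$. So the solution exists on $[\uk,\infty)$ and satisfies $0<\xi<k$ and $\xi'>0$ for $k>\uk$. If $\xi$ were bounded, then for large $k$ the derivative $\xi'$ would be at least a positive multiple of $1-c=1/(1+k)$, a contradiction. So $\xi\to\infty$.

Extend $\xi$ by $0$ on $[0,\uk]$. Let $J=\Gamma$ on $[0,\uk]$, and $J=Pd/\rho$ on $[\uk,\infty)$. The two formulas agree at $\uk$ because $D(\uk)=0$. On $(0,\uk)$, equation \eqref{eq:J} is immediate, and $Pd-\rho J=D>0$. On $(\uk,\infty)$, we have $P'=Q_k-\gamma+(\rho-1)\gamma\xi'$ and $P=\gamma d+\rho\gamma(1+\xi)$. By \eqref{eq:ode2},
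\[
\rho J'=P'd+P(1-\xi')=\rho\gamma(1+\xi)+d\,Q_k+\big((\rho-1)\gamma d-P\big)\xi'=\rho\gamma(1+\xi)-\rho P\xi' ,
\]
which is \eqref{eq:J}. If $\uk=0$, then $\xi'(0)=0$, so $k/d$ is bounded near $0$. Thus Lemma \ref{lem:hardy} applies on every bounded interval.

\medskip\noindent\textbf{Step 3: The value function.}
For $x\ge0$, let $\kappa(x)\ge\uk$ solve $\xi(\kappa)=x$, and define
\[
\Psi(x)=J(\kappa(x))+(1+x)\big(1-\Gamma(\kappa(x))\big).
\]
By \eqref{eq:J}, $\Psi'(x)=1-Q(\kappa(x),x)$ for $x>0$. This is negative, because $Q(\cdot,x)$ decreases strictly to $1$ beyond $\uk$. By \eqref{eq:ode2}, for $k>\uk$,
\[
\frac{d}{dk}Q(k,\xi(k))=Q_k+(\rho-1)\gamma\xi'=Q_k\,\frac{P}{\gamma d+P}<0 .
\]
So $\Psi$ is strictly decreasing and strictly convex.

\medskip\noindent\textbf{Step 4: A lower bound on $\Phi$.}
Fix $\nu$ with finite mean $\bar x$. If $\bar x=0$, then $\Phi(\nu)=1=\Psi(0)$. Otherwise let $\kappa=\kappa(\bar x)$, $\delta=1-Y$ and $I(k)=\int_k^\infty\delta(s)\,ds$. Since $I(0)=\bar x$, we have $R(k)=k-\bar x+I(k)$. In particular $R(\kappa)=d(\kappa)+I(\kappa)$. By Lemma \ref{lem:hardy} and the convexity of $z\mapsto z^\rho$,
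\[
\int_0^\kappa(1+x)Y^\rho\gamma\,dk\ge J(\kappa)+P(\kappa)\,I(\kappa).
\]
For $k>\kappa$, use $Y^\rho\ge Y-(\rho-1)\delta$, $x(k)\le\bar x$ and $(1+x)Y=(1+k)Y-R$. These give
\[
(1+x)Y^\rho\ge1+\bar x-\big(k+\rho+(\rho-1)\bar x\big)\delta(k)-I(k).
\]
Integrate against $\gamma$, and note that $\int_\kappa^\infty I\gamma\,dk=\int_\kappa^\infty\delta(k)\,(\Gamma(k)-\Gamma(\kappa))\,dk$. Adding the two parts,
\begin{equation}\label{eq:lower}
\Phi(\nu)\ge\Psi(\bar x)+\int_\kappa^\infty\delta(k)\big[Q(\kappa,\bar x)-Q(k,\bar x)\big]dk\ge\Psi(\bar x),
\end{equation}
because the bracket is strictly positive for $k>\kappa$. By Lemma \ref{lem:bin} and Step 3, every policy satisfies
\begin{equation}\label{eq:chain}
\E_\Pi[\Phi(\nu)]\ge\E_\Pi[\Psi(\bar x)]\ge\Psi(\E_\Pi[\bar x])\ge\Psi(x_0).
\end{equation}

\medskip\noindent\textbf{Step 5: Attainment and uniqueness.}
Let $\kappa=\kappa(x_0)$. Define $N^*$ by $N^*[0,k)=Y^*(k)$, where $Y^*=1$ beyond $\kappa$ and
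\[
Y^*(k)=\exp\left(-\int_k^\kappa\frac{\xi'(s)}{s-\xi(s)}\,ds\right),\qquad0<k\le\kappa .
\]
By \eqref{eq:ode2}, the integrand is bounded. So $\bar t=-\log Y^*(0+)$ is finite, and $N^*$ has an atom $e^{-\bar t}$ at $0$. Since $(Y^*d)'=Y^*$ on $(0,\kappa)$, we have $R^*=Y^*d$ there. Hence $x(k)=\xi(k)$ on $(0,\kappa]$, and $x(k)=x_0$ beyond $\kappa$. The equality case of Lemma \ref{lem:hardy} gives $\Phi(N^*)=\Psi(x_0)$.

In the cascade of Lemma \ref{lem:bin} with the single schedule $N^*$, the marginal type $k_t$ solves $Y^*(k_t)=e^{-t}$ for $t<\bar t$. The odds in the absence of news are $x_t=\xi(k_t)$. Differentiating gives $\dot x_t=-(k_t-x_t)$. So this cascade is $\operatorname{GGN}$. It is optimal by \eqref{eq:chain}, and its payoff $1-(1-\mu)\Psi(x_0)$ is the stated expression.

Any optimal policy attains equality throughout \eqref{eq:chain}. By Step 3, $\bar x=x_0$ holds $\Pi$-almost surely. By \eqref{eq:lower}, $Y=1$ beyond $\kappa$, so $R(\kappa)=d(\kappa)=R^*(\kappa)$. By Lemma \ref{lem:hardy}, $R'/R=1/d$ almost everywhere on the part of $(0,\kappa]$ where $R>0$. So $R=R^*$ on that interval. Since $R^*>0$ on $(0,\kappa]$ and $R$ is continuous, the interval is all of $(0,\kappa]$. Thus $\nu=N^*$ in state $0$, and Lemma \ref{lem:bin} completes the proof.
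\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:menu}]
Under a static policy, all quitting times are $0$ or $\infty$. So $V^S<V^D$ by the uniqueness in Proposition \ref{prop:ggn}, since the static optimum is attained.

Divide the payoff of type $k$ by $(1-\mu)(1-c)$. It then equals $x_0-k$, the payoff from never quitting, plus the \emph{gain}
\[
k\,\E[e^{-\tau}\mid\theta=0]-x_0\,\E[e^{-\tau}\mid\theta=1].
\]
By \eqref{eq:odds}, his gain under $\operatorname{GGN}$ is $R^*(k)=\int(k-s)^+N^*(ds)$.

Fix a compact nondegenerate interval $S\subset(\uk,\kappa)$ and a type $k\in S$. Let $y_0=e^{-\bar t}$ and $y_1=Y^*(k)-y_0>0$. Let $\hat x=\xi(k)Y^*(k)/y_1\in(0,k)$ be the mean of $N^*$ conditional on $(0,k)$. For $p\in(0,1)$, consider a policy with two messages, of which at most one is sent.
\begin{itemize}
\item ``Bad'' is sent with probability $p$ in state $0$ and never in state $1$, at the date with discount factor $y_0/p$.
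\item ``Doubtful'' is sent with probability $1-p$ in state $0$ and $(1-p)\hat x/x_0$ in state $1$, at the date with discount factor $y_1/(1-p)$. It induces the odds $\hat x$.
\end{itemize}
At $\bar p=y_0/Y^*(k)$, both discount factors equal $Y^*(k)<1$, and $(1-\bar p)\hat x=\xi(k)<x_0$. So the policy is well defined for $p$ slightly below $\bar p$, and then ``bad'' comes first. Silence beyond the second date reveals $\theta=1$.

Suppose that some type $k'$ chooses this policy. If he never quits in silence, his best gain is
\[
y_0k'+y_1(k'-\hat x)^+\le\int_{[0,k)}(k'-s)^+N^*(ds)\le R^*(k'),
\]
by Jensen's inequality, with equality throughout for $k'=k$. If he plans to quit in silence before the second date, at discount factor $y$, his best gain is
\[
k'\max\{py,y_0\}+y\big((1-p)k'-x_0\big).
\]
This expression is convex in $y\in[0,1]$. It equals $y_0k'$ at $y=0$ and $k'-x_0$ at $y=1$, and both values are at most $R^*(k')$. So no type prefers the policy to $\operatorname{GGN}$, and type $k$ is indifferent between the two.

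For type $k$ it is optimal to quit exactly when a message arrives, and a later optimal stopping time would only help the principal. Her payoff from him is therefore at least $1-(1-\mu)L(p)$, where
\[
L(p)=p^{1-\rho}y_0^\rho+(1+\hat x)(1-p)^{1-\rho}y_1^\rho .
\]
We have $L(\bar p)=(1+\xi(k))Y^*(k)^\rho$, which is the corresponding term under $\operatorname{GGN}$. Moreover $L'(\bar p)=(\rho-1)\,\hat x\,Y^*(k)^\rho>0$. By compactness, there is one $\varepsilon>0$ such that $p=\bar p-\varepsilon$ is feasible and lowers $L$ for every $k\in S$. Assign these policies to the types in $S$, and $\operatorname{GGN}$ to all other types. This is a menu, and it yields strictly more than $V^D$.
\end{proof}

\end{document}
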